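\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{A sharp regret trade-off for model selection in interactive decision making}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For decision problems with structured observations an algorithm is constructed that adapts to the unknown member of an arbitrary nested family of classes. Up to logarithmic factors, it has regret $R_m$ over the $m$th class, for all $m$ at once, whenever $R_jR_m\ge TD_m\max\{k_j,\min(k_m,\tau_m)\}$ for $j\le m$. Here $T$ is the horizon, and $D_m,k_m,\tau_m$ measure the difficulty of exploration, of estimation and of risk estimation. Lower bounds show that this condition cannot be weakened. In contextual bandits with known context law, model selection among arbitrary finite classes turns out to be possible with $T^{2-\eta}$ contexts, $\eta>0$, and impossible with $T^2$.
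\end{abstract}
\end{frontmatter}

\section{Introduction}

A statistician who is given a sample and a list of models can do almost as well as one who is told the best model \cite{BC}. A learner who has to collect the sample, and pays for every poor decision, is in a different position, because the exploration that a large model requires is wasted under a small one. This conflict can cost polynomial factors in the regret (\cite{Lat}, \cite{LC}, \cite{Had}, \cite{ZN}, \cite{MZ}). For arbitrary classes the available remedy is to run one algorithm per class under a master algorithm (\cite{Corral}, \cite{PDGB}, \cite{Cut}, \cite{MZ}). If the $m$th algorithm has regret $B_m$ on its own class, and the master is to have regret $R_1$ on the smallest class, then the guarantee on the $m$th class is of order $R_1+B_m^2/R_1$. A bound $\sqrt{kT}$, for log-cardinality $k$ and horizon $T$, thus deteriorates to $k\sqrt T$.

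Better guarantees have relied on linear structure (\cite{FKL19}, \cite{MK}) or on separation between the classes (\cite{PDGB}, \cite{KPA}). Foster, Krishnamurthy and Luo \cite{FKL19} used that the square loss of a linear class can be estimated from fewer observations than are needed to minimise it. They asked which classes permit such `sublinear' loss estimation, and whether model selection requires it. In \cite{FKL20} they asked whether regret $T^\alpha k^{1-\alpha}$, for some $\alpha<1$, is attainable in contextual bandits with arbitrary nested classes, and Marinov and Zimmert \cite{MZ} gave a counterexample. To our knowledge the general question has remained open: \textit{which properties of the classes determine the price of model selection?} For a single class there is a general theory, based on the decision-estimation coefficient (\cite{FKQR}, \cite{FGH}), but its algorithms are tuned with the complexity of the true class.

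This article answers the question by a method from the theory of adaptive confidence sets. Nickl and Szab\'o \cite{NS}, following \cite{Li}, \cite{JL}, \cite{CL}, \cite{RV}, compute an adaptive estimator from one half of a sample and estimate its risk without bias from the other half. In $d$ coordinates the error of this risk estimate is of order $\sqrt d/n$, far below the estimation error $d/n$. We apply such risk estimates to repeated plays of a single decision, with a random number of repetitions. This lets the learner monitor its cumulative estimation error over the whole decision space, with an accuracy that depends neither on the number of decisions nor on the size of the classes. Exploration is increased only when the monitor proves the current class wrong. We also show that the resulting trade-off is optimal, in part by the second moment method for random signs that is used in \cite{NS}.

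Several other ingredients have predecessors. Repeating a trial $2^i$ times with probability $2^{-i}$ is Levin's work investment strategy (see \cite{Gol}). Related devices appear in non-stationary bandits (\cite{AGO}, \cite{WL}) and in norm estimation \cite{MXJ}. The reduction from decisions to online estimation is that of \cite{FR}, \cite{FKQR}, and controlling the regret under the reference model as well is an idea of \cite{FGH}. Our aggregation weights use the influence function of \cite{Cat}.

The results concern expected regret and are information theoretic; we make no claim of computational efficiency. The upper bound carries over to the Hellinger framework of \cite{FKQR}, which includes episodic reinforcement learning (Remark \ref{rem:hell}).

\section{Main results}

Let $\cA$ be a finite set of decisions and $\BB$ the Euclidean unit ball of $\mathbb R^N$. A \textit{model} $f$ assigns to each $a\in\cA$ a law $P_{f,a}$ on $\mathbb R^N$ with mean $f(a)\in\BB$ and covariance matrix at most the identity. In each of $T\ge3$ rounds the learner plays a decision $a$ and observes a fresh draw from $P_{f,a}$, whose first coordinate is the reward. For any map $g:\cA\to\BB$ write $r_g(a)$ for the first coordinate of $g(a)$, and $r_g^*=\max_ar_g(a)$. If $a_1,\dots,a_T$ are the decisions played, the regret is
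$$\Reg(f)=\E_f\sum_{i=1}^T\big(r_f^*-r_f(a_i)\big)\le 2T.$$
The case $N=1$ is the structured bandit problem. Larger $N$ allows for side observations, and for contextual bandits (Section \ref{sec:cb}).

The learner knows classes $\cF_1\subset\dots\subset\cF_M$ and wants regret $R_m$ over $\cF_m$, for every $m$ simultaneously. We write $C$ for universal constants whose value may change, and take all selections below to be measurable.

\subsection{Complexity conditions}

Let $D,\tau\ge1$ and $k\ge\log T$. We say that a class $\cF$ has \textit{complexity} $(D,k,\tau)$ if the following three conditions hold.

\smallskip\noindent\textbf{(C1)} For every $\gamma>0$ and $g:\cA\to\BB$ there is a distribution $p$ on $\cA$ with
$$\sum_ap(a)\big(r_f^*-r_f(a)-\gamma\|f(a)-g(a)\|^2\big)\le D/\gamma\qquad\forall f\in\cF.$$

\noindent\textbf{(C2)} There is a finite set $\cG$ of maps $\cA\to\BB$ with
$$\log|\cG|+T\min_{g\in\cG}\max_a\|f(a)-g(a)\|^2\le k\qquad\forall f\in\cF.$$

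\noindent\textbf{(C3)} For every $a\in\cA$, $v\in\BB$ and $n\ge1$ there is a statistic $U$ of $n$ independent draws from $P_{f,a}$ such that, with $\ell=\|f(a)-v\|^2$,
$${\Pr}_f\big(|U-\ell|\le \ell/2+\tau/n\big)\ge3/4\qquad\forall f\in\cF.$$

Condition (C1) says that the square-loss decision-estimation coefficient of \cite{FKQR} is at most $D/\gamma$, and (C2) is the usual entropy condition. Together they lead to the benchmark regret $\sqrt{DkT}$ for a known class. In these terms master algorithms require
\begin{equation}\label{eq:master}
R_1R_m\gtrsim TD_mk_m\qquad\forall m .
\end{equation}
Condition (C3) involves no interaction. It provides a confidence ball $\{u:\|u-v\|^2\le2U+2\tau/n\}$ for $f(a)$ that is honest over $\cF$, and whose squared radius is of the order of the true loss plus $\tau/n$.

\smallskip
\textit{We shall prove that, up to logarithmic factors, the condition
\begin{equation}\label{eq:main}
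R_jR_m\ \ge\ T\,D_m\max\big\{k_j,\ \min(k_m,\tau_m)\big\}\qquad\forall j\le m
\end{equation}
is sufficient for every nested family with complexities $(D_m,k_m,\tau_m)$, and necessary if all such families are to be covered.}
\smallskip

For $j=m$ this is the benchmark for a known class. For $j<m$, the entropy $k_m$ of the larger class in (\ref{eq:master}) is replaced by the entropy of the smaller class or the cost of risk estimation, whichever is greater. That cost can be bounded without any reference to entropy.

\begin{theorem}\label{thm:risk}
Suppose that for each $a$ the vectors $f(a)$, $f\in\cF$, lie in a subspace of dimension at most $d$, where $d\ge1$. Then (C3) holds with $\tau=18\sqrt d$. In particular it holds with $\tau=18$ for every class of structured bandits.
\end{theorem}

\subsection{Construction of the algorithm}\label{sec:alg}

Let $0<R_1\le\dots\le R_M\le T$ satisfy (\ref{eq:main}), so that $R_1\ge\sqrt T$. Put $I=\lceil\log_2T\rceil$ and $J=\lceil24\log T\rceil$. For each $i$ keep only the largest class with $2^{i-1}<R_m\le2^i$. Every class is contained in a retained one whose target is at most twice as large, so we may assume $M\le I$.

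Let $\cG_m$ be the sets from (C2), and let $w_1$ be the average over $m$ of the uniform distributions on $\cG_m$. Define $\varphi(x)=\operatorname{sign}(x)\log(1+|x|+x^2/2)$.

The algorithm works in \textit{steps} $t=1,2,\dots$, each consisting of one or more rounds, and is cut off after $T$ rounds. It keeps a \textit{stage} $j$, initially $1$, and counters $\nu_1,\dots,\nu_M$, initially $0$. Let $j_t$ be the stage at the start of step $t$, and let $\hat f_t=\sum_gw_t(g)g$.

\smallskip\noindent\textit{Exploration.} For each $m\ge j=j_t$ choose a distribution $p_{t,m}$ on $\cA$ with
\begin{align}
&\sum_ap_{t,m}(a)\big(r^*_{\hat f_t}-r_{\hat f_t}(a)\big)\le\frac{5R_j}T,\label{eq:des1}\\
&r_f^*-r^*_{\hat f_t}\le\frac{5R_j}T+\frac{TD_m}{R_j}\sum_ap_{t,m}(a)\|f(a)-\hat f_t(a)\|^2\quad\forall f\in\cF_m.\label{eq:des2}
\end{align}
This is possible by Lemma \ref{lem:design} below with $\gamma=TD_m/R_j$. Draw $m_t$ uniformly from $\{j,\dots,M\}$, draw $A_t$ from $p_{t,m_t}$, play it once and observe $Y_t$.

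\smallskip\noindent\textit{Estimation.} Put
$$G_t(g)=\|Y_t-\hat f_t(A_t)\|^2-\|Y_t-g(A_t)\|^2,\qquad w_{t+1}(g)\propto w_t(g)\,e^{\varphi(G_t(g)/40)}.$$

\noindent\textit{Risk estimation.} With the remaining probability $2^{-I}$ set $X_t=0$; otherwise, independently of the past, take $n=2^i$ with probability $2^{-i}$, $1\le i\le I$, and play $A_t$ another $Jn$ times. From each of the $J$ batches of size $n$ compute the statistic in (C3) for the class $\cF_{m_t}$, with $a=A_t$ and $v=\hat f_t(A_t)$. Set $X_t=1$ if more than half of these statistics exceed $3\tau_{m_t}/n$, and $X_t=0$ otherwise.

\smallskip\noindent\textit{Change of stage.} Add $X_t$ to $\nu_{m_t}$. If $j<M$ and $\nu_{m_t}>h_{j,m_t}$, where
$$h_{j,m}=1280\,k_j/\tau_m+3\log T,$$
then increase $j$ by one and reset all counters.

\begin{theorem}\label{thm:upper}
Let $\cF_1\subset\dots\subset\cF_M$ have complexities $(D_m,k_m,\tau_m)$, and let $0<R_1\le\dots\le R_M\le T$ satisfy (\ref{eq:main}). Then the above algorithm satisfies
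$$\sup_{f\in\cF_m}\Reg(f)\le CR_m\log^5T,\qquad m=1,\dots,M.$$
\end{theorem}

A first consequence is an oracle inequality of the kind known for estimation from \cite{BC}.

\begin{corollary}\label{cor:oracle}
Let $\cF$ satisfy (C1) and (C3). Let $\pi$ be a distribution on a countable set of maps $\cA\to\BB$, and put
$$k_\pi(f)=\min_g\Big\{\log\frac1{\pi(g)}+T\max_a\|f(a)-g(a)\|^2\Big\}.$$
Then one algorithm satisfies, for all $f\in\cF$,
$$\Reg(f)\le C\sqrt{DT\big(k_\pi(f)+\tau+\log T\big)}\,\log^5T.$$
\end{corollary}
\begin{proof}
For $m\ge0$ let $\cF_m=\{f\in\cF:k_\pi(f)\le2^m\log T\}$. The set $\cG_m=\{g:\log(1/\pi(g))\le2^m\log T\}$ verifies (C2) with $k_m=2^{m+1}\log T$. The targets $R_m=\sqrt{DT(k_m+\tau)}$ satisfy (\ref{eq:main}). Apply Theorem \ref{thm:upper} to the non-empty classes with $R_m\le T$. For the remaining $f$ the claim is trivial.
\end{proof}

For structured bandits $\tau$ is a constant. Thus, inside any class satisfying (C1), selection among arbitrary subclasses costs only logarithmic factors: the regret is $\sqrt{Dk_mT}$, where master algorithms give $k_m\sqrt{DT}$.

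\begin{remark}\label{rem:hell}\normalfont
Let the $P_{f,a}$ instead be arbitrary laws on a countable set, with a known $[0,1]$-valued reward function. In (C1) and (C3) let $g$ and $v$ range over all models and all laws, respectively, and use the loss $\sum_y(\sqrt{P(y)}-\sqrt{P'(y)})^2$. Replace (C2) by $\log|\cF|\le k$. Then Theorem \ref{thm:upper} holds with $\hat f_t$ the Bayes predictive model; see the end of Section \ref{sec:est}.
\end{remark}

\subsection{Information theoretic lower bound}

Each factor in (\ref{eq:main}) is needed, and already for two finite classes.

\begin{theorem}\label{thm:lower}
There are universal constants $c>0$ and $C_0\ge144$ such that the following holds. Let $D,\tau\ge C_0$, $k_2\ge k_1\ge C_0\log T$ and $R>0$. Then there are finite classes $\cF_1\subset\cF_2$, of complexities $(1,k_1,18)$ and $(D,k_2,\tau)$, such that every algorithm with $\max_{f\in\cF_1}\Reg(f)\le R$ satisfies
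$$\max_{f\in\cF_2}\Reg(f)\ge c\,\min\Big\{T,\ \frac{TD\max\{k_1,\min(k_2,\tau)\}}R\Big\}.$$
\end{theorem}

Fix non-decreasing sequences $D_m,\tau_m\ge C_0$ and $k_m\ge C_0\log T$. Call $(R_m)$ \textit{attainable} if every nested family with these complexities admits an algorithm with regret at most $R_m$ over $\cF_m$ for all $m$.

\begin{corollary}\label{cor:iff}
Let $0<R_1\le\dots\le R_M<\min(c,1)T$. If (\ref{eq:main}) holds, then $(CR_m\log^5T)$ is attainable. If $(R_m)$ is attainable, then (\ref{eq:main}) holds with its right hand side multiplied by $c$.
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{thm:upper}. For the second, fix $j\le m$ and take the two classes of Theorem \ref{thm:lower} with parameters $D_m,k_j,k_m,\tau_m$ and $R=R_j$. Use a single element of the smaller class at positions $i<j$, the smaller class at positions $j\le i<m$, and the larger class at positions $i\ge m$. This family has the prescribed complexities. An algorithm attaining $(R_m)$ has regret at most $R_j$ on the smaller class, also when $j=m$, so Theorem \ref{thm:lower} gives the claim.
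\end{proof}

In particular, sublinear loss estimation is both sufficient and necessary for guarantees of the form proposed in \cite{FKL19}, \cite{FKL20}, and it determines the exponent.

\begin{corollary}\label{cor:exp}
Fix $D\ge C_0$, $\beta\in(0,1]$ and $\alpha\in[1/2,1)$. Regret $T^\alpha k_m^{1-\alpha}$ can be achieved, up to logarithmic factors, for all nested families with complexities $(D,k_m,k_m^\beta)$, $k_1\le k_2\le\dots$, if and only if $\alpha\ge\beta$.
\end{corollary}
\begin{proof}
Let $\alpha\ge\beta$ and $R_m=\sqrt D\,T^\alpha k_m^{1-\alpha}$. Discard the classes with $R_m>T$, so that $k_m\le T$. For $j\le m$ we have
$$T^{2\alpha-1}(k_jk_m)^{1-\alpha}\ge k_j^{1-\alpha}k_m^\alpha\ge\max\{k_j,k_m^\beta\},$$
which gives (\ref{eq:main}). If $\alpha<\beta$, take $\theta\in(\alpha/\beta,1)$ and apply Theorem \ref{thm:lower} with $k_1=C_0\log T$, $k_2=T^\theta$ and $\tau=k_2^\beta$. For large $T$, regret $T^\alpha(\log T)^{O(1)}$ on $\cF_1$ forces regret $cT$ on $\cF_2$. But $T^\alpha k_2^{1-\alpha}$ is polynomially smaller than $T$.
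\end{proof}

\begin{remark}\normalfont
If $\tau_m\ge k_m$, then (\ref{eq:main}) reduces to (\ref{eq:master}), and master algorithms cannot be improved in general. If $D_m$ is constant, the benchmark rates satisfy (\ref{eq:main}) exactly when $\min(k_m,\tau_m)\le\sqrt{k_1k_m}$ for all $m$. An honest adaptive confidence ball needs the stronger relation $\tau_m\lesssim k_1$, whose failure is the reason for the self-similarity assumption in \cite{NS}. No such assumption is used here. We stress that necessity refers to the worst family with given complexities. A particular family may admit smaller regret.
\end{remark}

\subsection{Contextual bandits}\label{sec:cb}

Suppose that in each round a context $x\in\{1,\dots,S\}$ is drawn from a known law $P$. The learner sees $x$, pulls an arm $i\in\{1,\dots,K\}$ and receives a reward in $[0,1]$ with mean $\phi(x,i)$. The function $\phi$ belongs to one of the finite classes $\Phi_1\subset\dots\subset\Phi_M$, and regret is measured against the best arm for each context. Put $k_m=\log|\Phi_m|+\log T$. Open Problem 2 of \cite{FKL20} asks for regret $T^\alpha k_m^{1-\alpha}$ with some $\alpha<1$. The counterexample of \cite{MZ} uses an exponentially large context space. For known $P$ the true threshold is quadratic.

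\begin{theorem}\label{thm:cb}
a) Let $S\le T^\theta$ with $0\le\theta<2$, and put $\alpha=2/(4-\theta)$. For arbitrary nested finite classes one algorithm has regret at most $C\sqrt K\,T^\alpha k_m^{1-\alpha}\log^5T$ over $\Phi_m$, for all $m$. For any $S$, one algorithm has regret at most $C\sqrt{KT(k_m+\sqrt S)}\log^5T$ over $\Phi_m$, for all $m$.

b) Let $K=2$, $S=T^2$, $P$ uniform, and $C_0\log T\le k\le T/8$. There are classes $\Phi_1\subset\Phi_2$ with $|\Phi_1|=1$ and $\log|\Phi_2|\le k$ such that every algorithm with regret at most $k/32$ over $\Phi_1$ has regret at least $T/1024$ over $\Phi_2$.
\end{theorem}

Taking $k=T^{(1+\alpha)/2}$ in b) rules out every $\alpha<1$.

\section{Proof of Theorem \ref{thm:upper}}

We first record that the distributions in (\ref{eq:des1}) and (\ref{eq:des2}) exist.

\begin{lemma}\label{lem:design}
Let $\cF$ satisfy (C1). For every $g:\cA\to\BB$ and $\gamma>0$ there is a distribution $p$ such that $\sum_ap(a)(r_g^*-r_g(a))\le5D/\gamma$ and
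$$r_f^*-r_g^*\le5D/\gamma+\gamma\sum_ap(a)\|f(a)-g(a)\|^2\qquad\forall f\in\cF.$$
\end{lemma}

Fix $f\in\cF_{m^*}$ and write $D_*,k_*,\tau_*,R_*$ for the quantities with index $m^*$. For the analysis we let the algorithm complete $T$ steps, ignoring the cut-off. Let $\cH_t$ be the $\sigma$-field generated by everything up to and including the choice of $(m_t,A_t)$, and put
$$\ell_t=\|f(A_t)-\hat f_t(A_t)\|^2\le4,\qquad\cE=\sum_{t=1}^T\ell_t,\qquad q_t=\Pr(X_t=1\mid\cH_t).$$
The next two lemmas show that $\cE$ is of order at most $k_*$, and that $X_t$ is a coin whose bias is essentially proportional to the loss.

\begin{lemma}\label{lem:est}
We have $\E e^{\cE/160}\le e^{k_*}$. Hence $\E\cE\le160k_*$ and $\Pr(\cE>320k_*)\le1/T$.
\end{lemma}

\begin{lemma}\label{lem:coin}
On the event $\{m_t=m\}$, for any $m\ge m^*$,
$$q_t\le2\ell_t/\tau_m+T^{-3}\qquad\text{and}\qquad\ell_t\le32\tau_mq_t+8\tau_m/T.$$
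\end{lemma}

The lemmas are proved in Sections \ref{sec:design}--\ref{sec:coin}.

\smallskip
We begin by showing that the algorithm rarely passes stage $m^*$. For $m\ge m^*$ let $1_{t,m}$ be the indicator of $\{j_t=m^*,m_t=m\}$, which is $\cH_t$-measurable. Since $\E(e^{X_t}\mid\cH_t)\le e^{2q_t}$, the variable $\exp\{\sum_t1_{t,m}(X_t-2q_t)\}$ has expectation at most one. By Markov's inequality and Lemma \ref{lem:coin}, with probability at least $1-T^{-2}$,
$$\sum_t1_{t,m}X_t\le2\sum_t1_{t,m}q_t+2\log T\le4\cE/\tau_m+3\log T.$$
If $\cE\le320k_*$, the right hand side is at most $h_{m^*,m}$. Lemma \ref{lem:est} and a union bound over $m$ give
\begin{equation}\label{eq:over}
\Pr(j_t>m^*\text{ for some }t\le T)\le1/T+M/T^2\le2/T.
\end{equation}

Next we bound the loss that can go unnoticed in a stage $j\le m^*$, namely
$$W_j=\E\sum_t\ell_t\,1\{j_t=j,\ m_t=m^*\}.$$
Lemma \ref{lem:est} gives $W_j\le160k_*$. If $j<m^*$, then stage $j$ ends as soon as $\nu_{m^*}$ exceeds $h_{j,m^*}$. Therefore $\sum_tX_t1\{j_t=j,m_t=m^*\}\le h_{j,m^*}+1$, and Lemma \ref{lem:coin} yields
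$$W_j\le32\tau_*(h_{j,m^*}+1)+8\tau_*\le C(k_j+\tau_*\log T).$$
Combining the two bounds with (\ref{eq:main}), we obtain for all $j\le m^*$
\begin{equation}\label{eq:W}
\frac{TD_*}{R_j}W_j\le C\log T\,\frac{TD_*\max\{k_j,\min(k_*,\tau_*)\}}{R_j}\le CR_*\log T.
\end{equation}

For a step with $j_t=j\le m^*$ we decompose
$$r_f^*-r_f(A_t)=\big(r_f^*-r^*_{\hat f_t}\big)+\big(r^*_{\hat f_t}-r_{\hat f_t}(A_t)\big)+\big(r_{\hat f_t}(A_t)-r_f(A_t)\big).$$
Condition on the history before step $t$. The second term has conditional mean at most $5R_j/T$ by (\ref{eq:des1}), whatever the value of $m_t$. For the first term we use (\ref{eq:des2}) with $m=m^*$. Since $m_t=m^*$ with conditional probability at least $1/M$, the sum in (\ref{eq:des2}) is at most $M$ times the conditional mean of $\ell_t1\{m_t=m^*\}$. The third term is at most $\sqrt{\ell_t}$. By (\ref{eq:over}), the steps with $j_t>m^*$ contribute at most $4$ in expectation. Hence
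\begin{align*}
\E\sum_{t=1}^T\big(r_f^*-r_f(A_t)\big)&\le10R_*+M\sum_{j\le m^*}\frac{TD_*}{R_j}W_j+\sqrt{T\,\E\cE}+4\\
&\le CR_*\log^3T.
\end{align*}
Here we used (\ref{eq:W}), $M\le I$, and $Tk_*\le R_*^2$, which follows from (\ref{eq:main}) with $j=m=m^*$.

Finally we pass from steps to rounds. The number of plays of $A_t$ in step $t$ is independent of $\cH_t$ and has mean $1+\sum_{i\le I}2^{-i}J2^i=1+IJ$. The first $T$ rounds lie within the first $T$ steps, and every round contributes a non-negative amount to the regret. Thus $\Reg(f)\le(1+IJ)\,CR_*\log^3T\le CR_*\log^5T$. \qed

\subsection{Proof of Lemma \ref{lem:design}}\label{sec:design}

Write $\Gamma(p)=\sum_ap(a)(r_g^*-r_g(a))\in[0,2]$ and $L_f(p)=\sum_ap(a)\|f(a)-g(a)\|^2$. For $\eta>0$ let $p_\eta$ be the distribution in (C1) with parameter $\eta/2$. Since
$$r_f(a)-r_g(a)\le\frac\eta2\|f(a)-g(a)\|^2+\frac1{2\eta}$$
and $D\ge1$, we have for all $f\in\cF$
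\begin{equation}\label{eq:slack}
r_f^*-r_g^*\le s_\eta+\eta L_f(p_\eta),\qquad\text{where }s_\eta=\frac{5D}{2\eta}-\Gamma(p_\eta).
\end{equation}
If $s_\gamma\ge0$, then $p=p_\gamma$ has both properties.

Otherwise, as $s_\eta>0$ for small $\eta$, there is $\eta=2^{-i}\gamma$, $i\ge1$, with $s_\eta\ge0>s_{2\eta}$. Choose $u\in[0,1]$ with $us_\eta+(1-u)s_{2\eta}=0$ and put $p'=up_\eta+(1-u)p_{2\eta}$. Then $\Gamma(p')\le5D/(2\eta)$, and averaging (\ref{eq:slack}) gives $r_f^*-r_g^*\le2\eta L_f(p')$. Let $p$ follow $p'$ with probability $2\eta/\gamma$, and otherwise play a maximiser of $r_g$. Then $\Gamma(p)\le5D/\gamma$ and $2\eta L_f(p')\le\gamma L_f(p)$. \qed

\subsection{Proof of Lemma \ref{lem:est}}\label{sec:est}

Since $(1+x+x^2/2)(1-x+x^2/2)\ge1$, we have $e^{\pm\varphi(x)}\le1\pm x+x^2/2$ for all real $x$. Put $x_g=g(A_t)-\hat f_t(A_t)$. Then $G_t(g)=\bar G_t(g)+2\langle x_g,Y_t-f(A_t)\rangle$, where
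$$\bar G_t(g)=\ell_t-\|f(A_t)-g(A_t)\|^2=\big\langle x_g,\,2f(A_t)-\hat f_t(A_t)-g(A_t)\big\rangle.$$
So $|\bar G_t(g)|\le4\|x_g\|$, and the covariance bound gives $\E(G_t(g)^2\mid\cH_t)\le20\|x_g\|^2$. Therefore
\begin{equation}\label{eq:cat}
\E\big(e^{\pm\varphi(G_t(g)/40)}\mid\cH_t\big)\le1\pm\bar G_t(g)/40+\|x_g\|^2/160.
\end{equation}
Because $\sum_gw_t(g)x_g=0$, we have $\sum_gw_t(g)\bar G_t(g)=-\sum_gw_t(g)\|x_g\|^2$. By (\ref{eq:cat}), the normalising constants $Z_t=\sum_gw_t(g)e^{\varphi(G_t(g)/40)}$ thus satisfy $\E(Z_t\mid\cH_t)\le1$.

Take $g_0\in\cG_{m^*}$ minimising $b=\max_a\|f(a)-g_0(a)\|^2$, and put $\Psi=\sum_t\varphi(G_t(g_0)/40)$. By (C2),
$$\log(1/w_1(g_0))+Tb\le k_*+\log M\le2k_*.$$
From $w_1(g_0)e^\Psi\le\prod_tZ_t$ we get $\E e^\Psi\le1/w_1(g_0)$. On the other hand $\bar G_t(g_0)\ge\ell_t-b$ and $\|x_{g_0}\|^2\le2\ell_t+2b$. So (\ref{eq:cat}) gives
$$\E\big(e^{-\varphi(G_t(g_0)/40)}\mid\cH_t\big)\le\exp\{-\ell_t/80+3b/80\},$$
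and hence $\E e^{\cE/80-\Psi}\le e^{3Tb/80}$. By the Cauchy--Schwarz inequality,
$$\E e^{\cE/160}\le w_1(g_0)^{-1/2}e^{3Tb/160}\le e^{k_*}.$$
The other claims follow from Jensen's and Markov's inequalities and $k_*\ge\log T$. \qed

\smallskip
In the setting of Remark \ref{rem:hell}, take $\cG_m=\cF_m$, let $w_t$ be the posterior given $(A_s,Y_s)_{s<t}$, and let $\hat P_t$ be the predictive law of $Y_t$. The ratios $\rho_t=\hat P_t(Y_t)/P_{f,A_t}(Y_t)$ satisfy $\E(\sqrt{\rho_t}\mid\cH_t)=1-\ell_t/2$ and $\prod_t\rho_t\ge w_1(f)$. Hence $\E e^{\cE/2}\le w_1(f)^{-1/2}\le e^{k_*}$, which implies Lemma \ref{lem:est}. The rest of the proof uses only that the loss is at most $4$ and dominates the squared difference of mean rewards. Both facts hold for the Hellinger loss.

\subsection{Proof of Lemma \ref{lem:coin}}\label{sec:coin}

Condition on $\cH_t$ and write $\ell=\ell_t$, $\tau=\tau_m$. Since $f\in\cF_m$, condition (C3) applies. If $\ell\le\tau/n$, each of the $J$ statistics exceeds $3\tau/n$ with probability at most $1/4$. If $\ell>8\tau/n$, each does so with probability at least $3/4$. By Hoeffding's inequality, given $n$, we have $X_t=0$ in the first case and $X_t=1$ in the second, except with probability $e^{-J/8}\le T^{-3}$. Hence
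$$\frac12\sum_{i=1}^I2^{-i}1\Big\{2^{-i}<\frac\ell{8\tau}\Big\}\le q_t\le\sum_{i=1}^I2^{-i}1\Big\{2^{-i}<\frac\ell\tau\Big\}+T^{-3}.$$
The sum on the right is at most $2\ell/\tau$. For the left hand side put $x=\ell/(8\tau)\le1/2$. If $x\le2^{-I}$, then $\ell\le8\tau/T$. Otherwise some $i\in\{1,\dots,I\}$ has $x/2\le2^{-i}<x$, so that $q_t\ge x/4$, that is, $\ell\le32\tau q_t$. \qed

\section{Proof of Theorem \ref{thm:lower}}

We construct a problem in which a safe decision is optimal throughout $\cF_1$. Each other model has a better decision, which can in effect only be found by costly probing. Put
\begin{gather*}
\kappa=\max\{k_1,\min(k_2,\tau)\}\le k_2,\qquad V=2^{\lfloor\kappa\rfloor-1},\qquad\lambda=\kappa/200,\\
\Delta=\min\Big\{\frac12,\frac{\lambda D}{288R}\Big\},\qquad\eps=\frac{6\Delta}{\sqrt D}\le\frac\Delta2,\qquad n=\min\{T,\lfloor\lambda/\eps^2\rfloor\}.
\end{gather*}
Since $\kappa\ge C_0\log T$, for $C_0$ large enough we have
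\begin{equation}\label{eq:V}
400\,T\kappa e^\lambda\le V.
\end{equation}

The models are indexed by $v\in\cV_0\cup\cV_1$, where $|\cV_1|=V$ and $|\cV_0|\le V$. We set $\cF_1=\{f_v:v\in\cV_0\}$ and let $\cF_2$ consist of all $f_v$, so that $\log|\cF_2|\le\kappa$. The decisions are a safe decision $o$, a set $\mathcal X$ of \textit{probes}, and \textit{prizes} $b_w$, $w\in\cV_1$. With $e_1$ the first unit vector, let
$$f_v(o)=\Delta e_1,\qquad f_v(x)=\psi_v(x)\ \ (x\in\mathcal X),\qquad f_v(b_w)=2\Delta\,1\{w=v\}e_1.$$
Observations have independent $\pm1$ coordinates with these means. The maps $\psi_v$ are chosen below. They will satisfy $\|\psi_v(x)\|\le\eps$ and, for the uniform distribution $\mu$ on $\mathcal X$,
\begin{equation}\label{eq:sep}
\int\|\psi_v-\psi_{v'}\|^2d\mu\ge\eps^2\qquad\forall v\ne v'.
\end{equation}
Under $v\in\cV_0$ the decision $o$ is optimal and each probe costs at least $\Delta/2$. Under $v\in\cV_1$ each decision other than $b_v$ costs at least $\Delta$. No decision ever costs more than $3\Delta$.

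\smallskip
We first verify (C1). For $\cF_1$ it suffices to play $o$. For $\cF_2$, given $g$ and $\gamma$, let $\hat v$ minimise $\int\|\psi_v-g\|^2d\mu$. By (\ref{eq:sep}) this integral is at least $\eps^2/4$ for every $v\ne\hat v$. Put $u=12\Delta/(\gamma\eps^2)$, so that $3\Delta u=D/\gamma$. If $u>1$, any $p$ will do. If $u\le1$, let $p$ follow $\mu$ with probability $u$, and otherwise play the optimal decision of $f_{\hat v}$. The left hand side of (C1) is then at most $3\Delta u$ for $v=\hat v$, and at most $3\Delta-\gamma u\eps^2/4=0$ for $v\neq\hat v$.

\smallskip
Next fix an algorithm and consider an auxiliary experiment in which all prizes have mean zero. We stop the algorithm if it asks for probe number $n+1$. If it finishes with fewer than $n$ probes, we add plays of a fixed probe to make up the number. Let $(x_i,z_i)_{i\le n}$ be the probes and their outcomes, and let $Q$ be the law of the experiment when all probes have mean zero. When the probes have means $\psi_v$, the law has $Q$-density
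$$L_v=\prod_{i=1}^n\prod_{l=1}^N\big(1+\psi_{v,l}(x_i)z_{i,l}\big).$$
Successive conditioning gives $\E_QL_v^2\le e^{n\eps^2}\le e^\lambda$. Let $\bar L_0$ and $\bar L_1$ be the averages of $L_v$ over $\cV_0$ and $\cV_1$. We now choose the $\psi_v$, independently of the algorithm, so that
\begin{equation}\label{eq:tv}
\E_Q|\bar L_0-\bar L_1|\le1/5.
\end{equation}

\textit{Case 1: $\kappa=k_1$.} Let $N=1$ and $\mathcal X=\{1,\dots,2V\}$. Let $\psi_1,\dots,\psi_{2V}$ be $\eps$ times the rows of a Hadamard matrix of order $2V$. Then (\ref{eq:sep}) holds, and both classes satisfy (C2) with $k_1$ and (C3) with $18$. For $i\le V$ a sign $s_i$ decides which of the indices $2i-1,2i$ belongs to $\cV_0$ and which to $\cV_1$. Thus
$$\bar L_0-\bar L_1=\frac1V\sum_{i=1}^Vs_i(L_{2i-1}-L_{2i}).$$
There are at most $(4V)^T$ possible sequences $(x_i,z_i)_{i\le n}$. Put $\Lambda^2=2\log(4(4V)^T)\le8T\kappa$ and draw the signs at random. By Hoeffding's inequality and a union bound, with probability at least $1/2$ every one of these sequences satisfies
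$$|\bar L_0-\bar L_1|\le\frac\Lambda V\Big(\sum_i(L_{2i-1}-L_{2i})^2\Big)^{1/2}\le\frac\Lambda V\Big(\sum_vL_v^2\Big)^{1/2}.$$
Fix such signs. Jensen's inequality and (\ref{eq:V}) give
$$\E_Q|\bar L_0-\bar L_1|\le(2\Lambda^2e^\lambda/V)^{1/2}\le1/5.$$

\textit{Case 2: $\kappa>k_1$.} Now $\kappa\le\tau$. Let $N=\lfloor(\kappa/18)^2\rfloor$, which is at least $\kappa^2/400$ for large $C_0$. By Theorem \ref{thm:risk}, $\cF_2$ satisfies (C3) with $\tau$. Take a single probe, $\cV_0=\{0\}$ and $\psi_0=0$, so that $\cF_1$ is a singleton and $\bar L_0=1$. For $v\in\cV_1$ let $\psi_v=\eps\sigma_v/\sqrt N$, with $\sigma_v$ drawn independently and uniformly from $\{\pm1\}^N$.

Condition (\ref{eq:sep}) holds if $\langle\sigma_v,\sigma_{v'}\rangle\le N/2$ for all $v\ne v'$. This fails with probability at most $V^2e^{-N/8}\le1/4$, for large $C_0$. Moreover
$$\chi^2:=\E_Q(\bar L_1-1)^2=\frac1{V^2}\sum_{v,v'\in\cV_1}\prod_{l=1}^N(1+\psi_{v,l}\psi_{v',l})^n-1$$
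does not depend on the algorithm. Its expectation over the signs is at most
$$\frac{e^\lambda}V+\cosh(\lambda/N)^N-1\le\frac1{400}+e^{\lambda^2/(2N)}-1\le\frac1{400}+e^{1/200}-1<\frac1{100}.$$
By Markov's inequality some choice of signs satisfies both (\ref{eq:sep}) and $\chi^2\le1/25$. This gives (\ref{eq:tv}).

\smallskip
To conclude, suppose that the algorithm has regret at most $R$ on $\cF_1$. Let $F$ be the event that it asks for at most $n$ probes, and $B_v$ the event that it plays $b_v$ before being stopped. If $n=T$, then $F$ is certain. Otherwise $n+1>\lambda/\eps^2$, and for $v\in\cV_0$
$${\Pr}_{f_v}(F^c)\le\frac{2R}{\Delta(n+1)}\le\frac{72R\Delta}{\lambda D}\le\frac14.$$
So $\E_Q\bar L_01_F\ge3/4$, and (\ref{eq:tv}) gives $\E_Q\bar L_11_F\ge11/20$. At most $T$ of the events $B_v$ can occur together, so by the Cauchy--Schwarz inequality and (\ref{eq:V}),
$$\frac1V\sum_{v\in\cV_1}\E_QL_v1_{B_v}\le(e^\lambda T/V)^{1/2}\le\frac1{20}.$$
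The model $f_v$ differs from its auxiliary version only at $b_v$. Therefore
$$\frac1V\sum_{v\in\cV_1}{\Pr}_{f_v}(F\setminus B_v)=\frac1V\sum_{v\in\cV_1}\E_QL_v1_{F\setminus B_v}\ge\frac12.$$
On $F\setminus B_v$ each of the $T$ rounds costs at least $\Delta$. Hence $\Reg(f_v)\ge\Delta T/2$ for some $v\in\cV_1$, which is the assertion. \qed

\section{Proofs of Theorems \ref{thm:risk} and \ref{thm:cb}}

\subsection{Proof of Theorem \ref{thm:risk}}

For $n=1$ take $U=0$, which works because $\ell\le4$. For $n\ge2$ let $\bar Y',\bar Y''$ be the means of two disjoint subsamples of size $n'=\lfloor n/2\rfloor\ge n/3$, and let $\Pi$ project onto the given subspace. Put
$$U=\big\langle\Pi(\bar Y'-v),\Pi(\bar Y''-v)\big\rangle+\|v-\Pi v\|^2.$$
This is the risk estimate of \cite{NS}, with a product of independent factors replacing the correction for the known variance. We have $\E U=\ell$. With $h=\Pi(f(a)-v)$ and $\Sigma$ the covariance of one projected observation,
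$$\operatorname{Var}U=\frac{2h^\top\Sigma h}{n'}+\frac{\operatorname{tr}\Sigma^2}{n'^2}\le\frac{6\ell}n+\frac{9d}{n^2}.$$
By Chebyshev's inequality, with probability at least $3/4$,
$$|U-\ell|\le2\sqrt{6\ell/n}+6\sqrt d/n\le\ell/2+18\sqrt d/n.\eqno\qed$$

\subsection{Proof of Theorem \ref{thm:cb}}

a) We may assume $P(x)>0$ for all $x$. Let $\cA$ be the set of all policies $a:\{1,\dots,S\}\to\{1,\dots,K\}$. Let $O$ be an orthogonal matrix with first row $(\sqrt{P(x)})_x$. Encode a context $x$ and reward $y$ as $Y=yP(x)^{-1/2}Oe_x\in\mathbb R^S$, where $e_x$ is the $x$th unit vector.

The first coordinate of $Y$ is $y$, and $\E YY^\top$ is at most the identity. The mean is $f(a)=O(\sqrt{P(x)}\phi(x,a(x)))_x\in\BB$. For the mean maps $f,g$ of two regression functions $\phi,\bar\phi$,
$$\|f(a)-g(a)\|^2=\sum_xP(x)\big(\phi(x,a(x))-\bar\phi(x,a(x))\big)^2.$$
By Proposition \ref{prop:hull} it suffices to check (C1) for $g$ of this form. Draw the arms $a(x)$ independently, from the distributions of Proposition \ref{prop:igw} for $\bar\phi(x,\cdot)$, and average over $x$. This gives (C1) with $D=K$. By Theorem \ref{thm:risk}, the $m$th class therefore has complexity $(K,k_m,18\sqrt S)$.

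For the first claim take $R_m=\sqrt{18K}\,T^\alpha k_m^{1-\alpha}$ and discard the classes with $R_m>T$. Then $k_m\le T$, and $T^{2\alpha-1}(k_jk_m)^{1-\alpha}\ge k_j$ for $j\le m$. Since $\theta\alpha/2=2\alpha-1$, also
$$\min(k_m,18\sqrt S)\le18k_m^{1-\alpha}S^{\alpha/2}\le18k_m^{1-\alpha}T^{2\alpha-1}.$$
So (\ref{eq:main}) holds and Theorem \ref{thm:upper} applies. For the second claim take $R_m=\sqrt{KT(k_m+18\sqrt S)}$ instead.

\smallskip
b) Rewards are Bernoulli. Arm 1 always has mean $5/8$. Under $\phi_v$, arm 2 has mean $1/2+\sigma_v(x)/4$, where $\sigma_0=0$ and $\sigma_1,\dots,\sigma_V\in\{\pm1\}^S$, $V=\lceil e^k/2\rceil$. Let $\Phi_1=\{\phi_0\}$, $\Phi_2=\{\phi_0,\dots,\phi_V\}$ and $n=\lfloor k\rfloor$.

Suppose that arm 2 is pulled at contexts $x_i$, with rewards $(1+z_i)/2$. The likelihood ratio of $\phi_v$ to $\phi_0$ is then $L_v=\prod_i(1+\sigma_v(x_i)z_i/2)$. Draw the $\sigma_v$ independently and uniformly. For a fixed sequence of at most $n$ such pulls at distinct contexts, $L_1,\dots,L_V$ are independent, have mean one and lie in $[0,(3/2)^n]$. By Hoeffding's inequality their average $\bar L$ is below $1/2$ with probability at most
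$$\exp\{-V(4/9)^n/2\}\le\exp\{-(6/5)^k/4\}.$$
There are at most $(2T^2+1)^n$ such sequences. Also, the probability that some $\sigma_v$ has fewer than $S/3$ positive entries is at most $Ve^{-T^2/18}$. For large $C_0$ we can therefore fix signs such that $\bar L\ge1/2$ for all these sequences, and every $\sigma_v$, $v\ge1$, has at least $S/3$ positive entries.

Let $F$ be the event that all $T$ contexts are distinct and arm 2 is pulled at most $n$ times. Under $\phi_0$ each pull of arm 2 costs $1/8$. So regret at most $k/32$ implies that $F$ has probability at least $1/2-1/4$ under $\phi_0$. Hence $F$ has probability at least $1/8$ under some $\phi_v$, $v\ge1$. Under this $\phi_v$, at least $T/4$ rounds have $\sigma_v(x)=1$, except with probability $e^{-T/72}\le1/16$. With probability at least $1/16$, arm 1 is therefore pulled in at least $T/4-n\ge T/8$ such rounds, each at a cost of $1/8$. The regret is at least $T/1024$. \qed

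\appendix
\section{}

Two standard facts about condition (C1) were used above; compare \cite{FKQR}, \cite{FGH}.

\begin{proposition}\label{prop:hull}
If (C1) holds for all $g$ in the convex hull of the mean maps of $\cF$, then it holds for all $g:\cA\to\BB$.
\end{proposition}
\begin{proof}
By the minimax theorem it suffices to find, for each finitely supported prior $\rho$ on $\cF$, a decision $a$ with
$$\int\big(r_f^*-r_f(a)-\gamma\|f(a)-g(a)\|^2\big)\,d\rho(f)\le D/\gamma.$$
For every $a$ the integral can only increase if $g$ is replaced by $\int f\,d\rho$. For that reference such a decision exists by hypothesis.
\end{proof}

The second is the inverse gap weighting inequality (\cite{AL}, \cite{FR}), in the form given in \cite{FR23}.

\begin{proposition}\label{prop:igw}
For $\bar y\in\mathbb R^K$ and $\gamma>0$ let $p_i=1/(\lambda+2\gamma(\max_l\bar y_l-\bar y_i))$, with $\lambda\in[1,K]$ chosen so that $\sum_ip_i=1$. Then for all $y\in\mathbb R^K$,
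$$\sum_ip_i\big(\max_ly_l-y_i-\gamma(y_i-\bar y_i)^2\big)\le K/\gamma.$$
\end{proposition}

\begin{thebibliography}{99}
\bibitem{AL} N. Abe, P. Long. Associative reinforcement learning using linear probabilistic concepts. ICML, 1999.
\bibitem{Corral} A. Agarwal, H. Luo, B. Neyshabur, R. Schapire. Corralling a band of bandit algorithms. COLT, 2017.
\bibitem{AGO} P. Auer, P. Gajane, R. Ortner. Adaptively tracking the best bandit arm with an unknown number of distribution changes. COLT, 2019.
\bibitem{BC} A. Barron, T. Cover. Minimum complexity density estimation. IEEE Trans. Inform. Theory 37, 1991.
\bibitem{CL} T. Cai, M. Low. Adaptive confidence balls. Ann. Statist. 34, 2006.
\bibitem{Cat} O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. Ann. Inst. H. Poincar\'e Probab. Statist. 48, 2012.
\bibitem{Cut} A. Cutkosky, C. Dann, A. Das, C. Gentile, A. Pacchiano, M. Purohit. Dynamic balancing for model selection in bandits and RL. ICML, 2021.
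\bibitem{FGH} D. Foster, N. Golowich, Y. Han. Tight guarantees for interactive decision making with the decision-estimation coefficient. COLT, 2023.
\bibitem{FKQR} D. Foster, S. Kakade, J. Qian, A. Rakhlin. The statistical complexity of interactive decision making. arXiv:2112.13487.
\bibitem{FKL19} D. Foster, A. Krishnamurthy, H. Luo. Model selection for contextual bandits. NeurIPS, 2019.
\bibitem{FKL20} D. Foster, A. Krishnamurthy, H. Luo. Open problem: model selection for contextual bandits. COLT, 2020.
\bibitem{FR} D. Foster, A. Rakhlin. Beyond UCB: optimal and efficient contextual bandits with regression oracles. ICML, 2020.
\bibitem{FR23} D. Foster, A. Rakhlin. Foundations of reinforcement learning and interactive decision making. arXiv:2312.16730.
\bibitem{Gol} O. Goldreich. On multiple input problems in property testing. RANDOM, 2014.
\bibitem{Had} H. Hadiji. Polynomial cost of adaptation for X-armed bandits. NeurIPS, 2019.
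\bibitem{JL} A. Juditsky, S. Lambert-Lacroix. Nonparametric confidence set estimation. Math. Methods Statist. 12, 2003.
\bibitem{KPA} S. Krishnamurthy, A. Propp, S. Athey. Towards costless model selection in contextual bandits: a bias-variance perspective. arXiv:2106.06483.
\bibitem{Lat} T. Lattimore. The Pareto regret frontier for bandits. NeurIPS, 2015.
\bibitem{Li} K.-C. Li. Honest confidence regions for nonparametric regression. Ann. Statist. 17, 1989.
\bibitem{LC} A. Locatelli, A. Carpentier. Adaptivity to smoothness in X-armed bandits. COLT, 2018.
\bibitem{MXJ} A. Maiti, Y. Xu, K. Jamieson. On the power of adaptivity for $\eps$-best arm identification in linear bandits. arXiv:2605.15663.
\bibitem{MZ} T. Marinov, J. Zimmert. The Pareto frontier of model selection for general contextual bandits. NeurIPS, 2021.
\bibitem{MK} V. Muthukumar, A. Krishnamurthy. Universal and data-adaptive algorithms for model selection in linear contextual bandits. ICML, 2022.
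\bibitem{NS} R. Nickl, B. Szab\'o. A sharp adaptive confidence ball for self-similar functions. Stochastic Process. Appl. 126, 2016.
\bibitem{PDGB} A. Pacchiano, C. Dann, C. Gentile, P. Bartlett. Regret bound balancing and elimination for model selection in bandits and RL. arXiv:2012.13045.
\bibitem{RV} J. Robins, A. van der Vaart. Adaptive nonparametric confidence sets. Ann. Statist. 34, 2006.
\bibitem{WL} C.-Y. Wei, H. Luo. Non-stationary reinforcement learning without prior knowledge: an optimal black-box approach. COLT, 2021.
\bibitem{ZN} Y. Zhu, R. Nowak. Pareto optimal model selection in linear bandits. AISTATS, 2022.
\end{thebibliography}

\end{document}
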